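\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp stability threshold for a bi-unstable front]{The sharp stability threshold for a critical pulled front with a Turing bifurcation at its back}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35K57, 35C07, 35B35, 35B36, 35B34, 35Q56}
\keywords{Pulled front, Turing instability, Remnant instability, Nonlinear resonance, Spreading speed}

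\begin{document}

\begin{abstract}
We consider a KPP equation coupled in both directions to a Swift--Hohenberg equation. Gar\'enaux proved that its critical front is convectively stable near a supercritical Turing bifurcation, provided the coupling constant $\gamma$ is so large that an exponential weight stabilizes the spectrum. We find the exact threshold in $\gamma$. It is lower, and comes from a quadratic resonance. Above it, perturbations decay like $t^{-3/2}$. At or below it, every compactly supported perturbation with a nonzero Swift--Hohenberg component, however small, makes the solution spread faster than the front. We also prove stability far from onset, under an explicit condition that allows subcritical bifurcations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stability of a front that invades an unstable state is usually proved in an exponentially weighted space where the linearized equation does not grow. For systems such a weight need not exist, and it is then unclear what decides stability. We study this question for
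\begin{equation}\label{e:sys}
\begin{cases}
\partial_t u=d\,\partial_x^2u+\alpha u(1-u^2)+\beta v,\\
\partial_t v=-(1+\partial_x^2)^2v+v(\mu-\sigma v^2)-\gamma v(1-u),
\end{cases}
\qquad x\in\R,\ t>0,
\end{equation}
where $d,\alpha,\sigma,\gamma>0$, $\beta\ne0$ and $0\le\mu<\gamma$.

For $v=0$ the first equation is of KPP type. Its critical front $q$ has speed $c_*=2\sqrt{d\alpha}$, and localized perturbations of $q$ decay at the optimal rate $t^{-3/2}$ \cite{Gal94,FH19,AS21}. For $\mu>0$ the state $(1,0)$ behind the front $(q,0)$ is Turing unstable. The resulting pattern is slow and is left behind. This scenario was first analysed for bistable fronts \cite{SS01,GS07,BGS09}.

Gar\'enaux \cite[Theorem 2.1]{Gar21} proved that $(q,0)$ is stable against weighted perturbations of size $O(\sqrt\mu)$, for small $\mu$, under two hypotheses. The first one places the weighted essential spectrum in the closed left half-plane:
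\begin{equation}\tag{$H_1$}\label{H1}
\gamma>\gamma_\rem:=8(\alpha/d)^2+4\alpha/d-2\alpha .
\end{equation}
The second one says that the bifurcation is supercritical:
\begin{equation}\tag{$H_2$}\label{H2}
b:=\frac{\beta^2}{(d+2\alpha)^2}\Big[\gamma^2\Big(\frac{19}9+\frac{d+2\alpha}{\alpha}+\frac{d+2\alpha}{9(4d+2\alpha)}\Big)-3\gamma\Big(1+\frac{\alpha}{4d+2\alpha}\Big)\Big]-3\sigma<0 .
\end{equation}

The failure of \eqref{H1} is called a remnant instability. Faye, Holzer, Scheel and Siemer \cite{FHSS22} proved stability in part of this regime when the second equation is linear, stable and independent of $u$. It is suggested in \cite{Gar21} that their approach could be carried over to \eqref{e:sys}. However, the term $\gamma uv$ creates a quadratic resonance ahead of the front. Faye, Holzer and Scheel \cite{FHS17} discovered that such resonances can accelerate invasion. They proved this for unidirectionally coupled amplitude equations, showed an instability of slower fronts, and tested their criterion numerically on other models; see \cite{AHS25} for a survey of speed selection. We know of no earlier proof of a resonant speed for a system like \eqref{e:sys}, which is coupled both ways and has no comparison principle.

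We show that \eqref{H1} can be weakened but not removed. Under \eqref{H2}, the front is stable for all small $\mu>0$ \emph{if and only if}
\[
\gamma>\gamma_\res:=\tfrac12(\alpha/d)^2+\alpha/d-\alpha .
\]
One always has $\gamma_\res<\gamma_\rem/2$. For $\alpha=d=1$ the threshold drops from $10$ to $1/2$. The size of admissible perturbations no longer depends on $\mu$. The instability statement requires neither \eqref{H2} nor any smallness, and gives a lower bound on the spreading speed that is attained near the threshold. Finally, we prove stability without \eqref{H2} and without smallness of $\mu$ when the coupling is weak or the front is fast.

We do not settle the subcritical case outside this last regime, nor the borderline $\gamma-\mu=\gamma_\res$. For given $\alpha$ and $d$, the instability theorem also omits at most one value of $\gamma-\mu$. None of this affects the equivalence above.

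\section{Main result}

\subsection{Notations}
Set $\kappa=\sqrt{\alpha/d}$, so that $c_*=2d\kappa$, and $\rho(x)=1+\max(x,0)$. The front $q$ decreases from $1$ to $0$, and we fix $q(0)=1/2$. Its asymptotics at $\pm\infty$ give
\begin{equation}\label{e:q}
q(x)\le C\rho(x)e^{-\kappa x},\qquad 1-q(x)\le Ce^{\kappa x/2}.
\end{equation}
The perturbation $P=(p,v)$, with $p=u-q$, is written in the frame of speed $c_*$ unless stated otherwise. It solves
\begin{equation}\label{e:P}
\begin{aligned}
\partial_tp&=d(\partial_x+\kappa)^2p-\V p+\beta v,& \V&:=\alpha(u^2+uq+q^2)\ge\tfrac34\alpha q^2,\\
\partial_tv&=-(1+\partial_x^2)^2v+c_*\partial_xv+av,& a&:=\mu-\gamma+\gamma u-\sigma v^2 .
\end{aligned}
\end{equation}
We use the norms
\[
\|f\|_\eta=\sup_{x\in\R}e^{\eta x}|f(x)|,\qquad \|f\|_*=\|\rho^3f\|_\kappa,\qquad K_0=\|P(0)\|_{L^\infty}+\|P(0)\|_* .
\]
The letters $C$ and $\omega$ denote a large and a small positive constant, which may change from line to line.

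Initial data are bounded and uniformly continuous. Mild solutions are then continuous in time with values in $L^\infty$, and smooth for $t>0$ \cite{Hen81}. They are global and bounded by Proposition \ref{p:global} below, so all their derivatives are bounded on $t\ge1$. Both $P$ and $(u,v)$ solve linear systems with bounded coefficients. Hence any norm $\|\cdot\|_\eta$ that is finite at $t=0$ grows at most exponentially.

In the steady frame, the dispersion relations at $(0,0)$ are
\[
\lambda_u(\nu)=d\nu^2+\alpha,\qquad \lambda_v(\nu)=-(1+\nu^2)^2+\mu-\gamma .
\]
We write $D=\lambda_u-\lambda_v$ and $F=\gamma uv-\sigma v^3$, so that $\partial_tv=\lambda_v(\partial_x)v+F$ in that frame. A direct computation gives
\begin{equation}\label{e:symbol}
\re\lambda_v(-\eta+ik)=g(\eta)-(k^2-1-3\eta^2)^2,\qquad g(\eta):=\mu-\gamma+4\eta^2+8\eta^4 .
\end{equation}
The convex function $h(\eta)=8\eta^4+4\eta^2-c_*\eta$ satisfies
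\[
h(0)=0,\qquad h'(0)<0,\qquad h(\kappa/2)=\gamma_\res,\qquad h(\kappa)=\gamma_\rem .
\]

\begin{theorem}[Stability]\label{t:stab}
Assume \eqref{H2} and $\gamma>\gamma_\res$. Fix $\eta\in(\kappa/2,\kappa]$ with $h(\eta)<\gamma$, and $\theta\in(0,\kappa/2]$ with $h(\theta)<0$. There exist $C,\omega,\mu_0,\delta>0$ such that the following holds for $0\le\mu\le\mu_0$ and $K_0\le\delta$. With $\eps=\|P(0)\|_\theta+\|P(0)\|_*\le2K_0$, and for all $t\ge0$ and $x\in\R$,
\begin{gather}
|p(t,x)|\le C\eps\Big(\frac{\rho(x)e^{-\kappa x}}{(1+t)^{3/2}}+e^{-\omega t}e^{-\eta x}\Big),\qquad \|v(t)\|_\theta+\|v(t)\|_\eta\le C\eps e^{-\omega t},\label{e:decay}\\
\|P(t)\|_\theta\le\frac{C\eps}{(1+t)^{3/2}},\label{e:left}\\
\|P(t)\|_{L^\infty}\le C\big(\sqrt\mu+\min(K_0,t^{-1/2})\big).\label{e:wake}
\end{gather}
\end{theorem}

Under \eqref{H1} one may take $\eta=\kappa$, and these estimates then contain those of \cite[Theorem 2.1]{Gar21}.

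To state the converse, introduce
\[
E(\zeta)=\lambda_u(-\zeta)-2g(\zeta/2)=-\zeta^4+(d-2)\zeta^2+\alpha+2(\gamma-\mu).
\]
This polynomial has a unique positive root $\zeta_*$, which is simple and strictly increasing in $\gamma-\mu$. Since $E(\kappa)=2(\gamma-\mu-\gamma_\res)$, we have $\zeta_*<\kappa$ exactly when $\gamma-\mu<\gamma_\res$. In that case the resonant speed satisfies
\[
c_\res:=d\zeta_*+\alpha/\zeta_*>c_* .
\]
We set $\eta_*=\zeta_*/2$, so that $g(\eta_*)=c_\res\eta_*$.

\begin{theorem}[Instability]\label{t:inst}
Assume $\gamma-\mu<\gamma_\res$ and $\zeta_*^2\ne\kappa^2/2-1$. There exists $\delta_*>0$, depending only on the parameters, with the following property. Let $u_0=O(e^{-\zeta x})$ as $x\to+\infty$ for some $\zeta>\zeta_*$, and let $v_0\not\equiv0$ vanish for large $x$. Then the solution of \eqref{e:sys} satisfies
\[
\limsup_{t\to\infty}\ \sup_{x\ge st}|u(t,x)|\ge\delta_*\qquad\text{for every }s<c_\res .
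\]
\end{theorem}

\begin{corollary}
If $\gamma\le\gamma_\res$ and $\mu>0$ is small enough, then every compactly supported perturbation of $(q,0)$ with $v_0\not\equiv0$ satisfies $\limsup_{t\to\infty}\|p(t)\|_{L^\infty(0,\infty)}\ge\delta_*$. Thus the condition $\gamma>\gamma_\res$ in Theorem \ref{t:stab} is necessary.
\end{corollary}
\begin{proof}
By strict monotonicity of $\zeta_*$, the excluded value is avoided for small $\mu>0$. Apply Theorem \ref{t:inst} with $\zeta\in(\zeta_*,\kappa)$ and $s\in(c_*,c_\res)$.
\end{proof}

The last two results use the quantities
\[
M_0=C_{\mathrm a}\frac{|\beta|}{\alpha}\sqrt{\frac{1+\gamma}{\sigma}},\qquad \mu_c=\max_{0\le\theta\le\kappa}\big(-h(\theta)\big)>0,
\]
where $C_{\mathrm a}$ is the absolute constant of Proposition \ref{p:global}.

\begin{theorem}[Stability far from onset]\label{t:far}
Assume $\gamma-\mu>\gamma_\res$ and $\mu+\gamma M_0<\mu_c$. There exist $\eta\in(\kappa/2,\kappa]$, $\theta\in(0,\eta]$ and $C,\omega,\delta>0$ such that \eqref{e:decay} holds whenever $K_0\le\delta$.
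\end{theorem}

Multiplying $(\alpha,\beta,d)$ by a factor $R$ leaves $\kappa$, $M_0$ and $b$ unchanged, while $\mu_c\to+\infty$ and $\gamma_\res\to-\infty$ as $R\to\infty$. So Theorem \ref{t:far} covers parameters with $b>0$, and parameters with large $\mu$.

\begin{proposition}[The speed $c_\res$ is attained]\label{p:speed}
Assume that $\gamma_\res-(\gamma-\mu)$ is positive and small enough in terms of $\alpha$ and $d$, and that $\mu+\gamma M_0<\mu_c$. Let $|u_0|\le1+M_0$, $\sigma v_0^2\le1$ and $\|(u_0,v_0)\|_{\zeta_*}<\infty$. Then $\sup_{x\ge st}(|u|+|v|)\to0$ as $t\to\infty$, for every $s>c_\res$.
\end{proposition}

\subsection{Sketch of the proof}
The threshold has a simple heuristic explanation. Ahead of the front, $v$ grows in the weight $e^{\eta x}$ at the rate $\mu-\gamma+h(\eta)$. It oscillates in space, and so does the linear response of $u$. The product $uv$, however, has a non-oscillating part, which feeds the critical KPP mode. In the weight $e^{\kappa x}$, this part has the size of $(e^{\kappa x/2}v)^2$. It therefore decays exactly when $\gamma-\mu>h(\kappa/2)$.

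For stability we keep the two-step scheme of \cite{GS07,BGS09,Gar21}, in which nonlinear terms are regarded as bounded potentials.

\begin{proposition}[Boundedness implies decay]\label{p:A}
Let $\eta\in(\kappa/2,\kappa]$, $\theta\in(0,\eta]$, $M,M'>0$ and $\mu_1\in[0,\gamma)$ satisfy
\[
\mu_1+\gamma M+h(\theta)<0,\qquad \mu_1-\gamma+h(\eta)<0 .
\]
There exist $C,\omega,\delta>0$ such that the following holds for every $T$. If $0\le\mu\le\mu_1$, $K_0\le\delta$, and $|u|\le1+M$, $|v|\le M'$ on $[0,T]$, then \eqref{e:decay} holds on $[0,T]$.
\end{proposition}

\begin{proposition}[Decay implies smallness of the wake]\label{p:B}
Assume \eqref{H2}, and fix $\theta\in(0,\kappa/2]$ and $C_1>0$. There exist $C,\mu_0,\delta>0$ such that the following holds for every $T$. If $0\le\mu\le\mu_0$, $K_0\le\delta$, and $\|P(t)\|_\theta\le C_1K_0(1+t)^{-3/2}$ on $[0,T]$, then \eqref{e:wake} holds on $[0,T]$.
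\end{proposition}

\begin{proposition}[Global bound]\label{p:global}
There is an absolute constant $C_{\mathrm a}$ such that the following holds. If $M\ge M_0$, $|u_0|\le1+M$ and $\sigma v_0^2\le1+M$, then the solution is global, and
\[
|u|\le1+M,\qquad \sigma v^2\le C_{\mathrm a}^2(1+\gamma)(3+M).
\]
\end{proposition}

Proposition \ref{p:A} is proved in Section \ref{s:decay}, and the other two in Section \ref{s:bounded}. The instability proof, in Section \ref{s:inst}, is by contradiction. If $u$ stays small ahead of a slower ray, a Laplace transform of $uv$ must be analytic at $\zeta_*$, whereas the asymptotics of $u$ and $v$ force a singularity there.

\begin{proof}[Proof of Theorem \ref{t:stab}]
Choose $M=M'\le1/10$ and $\mu_1>0$ so small that Proposition \ref{p:A} applies. Suppose that $\|P\|_{L^\infty}\le M$ on $[0,T]$. Then \eqref{e:decay} holds on $[0,T]$.

Fix $L$ such that $q\ge9/10$ on $x\le-L$. On $x\ge-L$, the bound \eqref{e:left} follows from \eqref{e:decay}. On $x\le-L$ we have $u\ge4/5$, hence $\V\ge2\alpha$. There $e^{\theta x}p$ solves a parabolic equation with zeroth order coefficient $d(\kappa-\theta)^2-\V\le-\alpha$ and source $O(\eps e^{-\omega t})$. Comparison with $\pm C\eps(t+3/\alpha)^{-3/2}$ gives \eqref{e:left}.

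Proposition \ref{p:B} now gives \eqref{e:wake} on $[0,T]$, hence $\|P\|_{L^\infty}\le M/2$ if $\mu_0$ and $\delta$ are small. By continuity, $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:far}]
Choose $\theta\in(0,\kappa]$ with $\mu+\gamma M_0+h(\theta)<0$. Take $\eta=\theta$ if $\theta>\kappa/2$, and $\eta$ slightly above $\kappa/2$ otherwise. Apply Proposition \ref{p:global} and then Proposition \ref{p:A}, with $M=M_0$ and $\mu_1=\mu$.
\end{proof}

\section{Decay of perturbations in weighted spaces}\label{s:decay}

\subsection{Linear dynamic}
The growth rate in the first lemma is the one found by Collet and Eckmann \cite{CE00}.

\begin{lemma}\label{l:SH}
Let $\partial_tv=-(1+\partial_x^2)^2v+s\partial_xv+av+f$, with $a(t,x)$ bounded and $a\le\bar a$. If $\lambda>\bar a+4\eta^2+8\eta^4-s\eta$, then
\[
\|v(t)\|_\eta\le Ce^{\lambda t}\|v(0)\|_\eta+C\int_0^te^{\lambda(t-\tau)}\|f(\tau)\|_\eta\dd\tau .
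\]
The constant depends on $a$ only through $\bar a$ and a bound for $|a|$.
\end{lemma}
\begin{proof}
By Duhamel's formula we may take $f=0$. By \eqref{e:symbol} and an energy estimate, $\|e^{\eta'x}v\|_{L^2}$ grows at most at the rate $\bar a+4\eta'^2+8\eta'^4-s\eta'$. This is less than $\lambda$ for $\eta'=\eta\pm\iota$ with $\iota>0$ small. For $t\le1$, the weighted kernel of the constant coefficient part has $L^1$ norm $O(1)$ and $L^2$ norm $O(t^{-1/8})$. So the evolution is bounded on weighted $L^\infty$ for $t\le1$, and maps weighted $L^2$ to weighted $L^\infty$ in unit time. Hence, for $t\ge1$, the solution $v_j$ with datum $v(0)\mathbf 1_{[j,j+1)}$ satisfies
\[
e^{\eta x}|v_j(t,x)|\le Ce^{\lambda t}e^{-\iota|x-j|}\|v(0)\|_\eta .
\]
Sum over $j\in\mathbb Z$.
\end{proof}

\begin{lemma}\label{l:KPP}
Let $\partial_tw=d(\partial_x+\kappa)^2w-\V w+f$, where $\V(t,x)\ge\frac34\alpha q^2$ is bounded and $\|w(t)\|_\kappa$ is locally bounded. Then, with $C$ independent of $\V$,
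\[
\|w(t)/\rho\|_\kappa\le\frac{C\|w(0)\|_*}{(1+t)^{3/2}}+C\int_0^t\frac{\|f(\tau)\|_*}{(1+t-\tau)^{3/2}}\dd\tau .
\]
\end{lemma}
\begin{proof}
Again take $f=0$. The function $e^{\kappa x}w$ lies in the kernel of $\partial_t-d\partial_x^2+\V$, and we build a supersolution of this operator. Let $\Gamma(t,\xi)=\xi t^{-3/2}e^{-\xi^2/(4dt)}$. Let $\psi$ be smooth, with $\psi=R$ on $x\le-1$, $\psi=R+x$ on $x\ge1$, and $0\le\psi''\le1$. For $\tau\ge R\ge1$, the function $\Gamma_\tau=\Gamma(t+\tau,\psi(x))$ satisfies
\[
(\partial_t-d\partial_x^2)\Gamma_\tau=(1-\psi'^2)\partial_t\Gamma-d\psi''\partial_\xi\Gamma\ge-\frac{3/2+d}{R}\,\mathbf 1_{x\le1}\,\Gamma_\tau .
\]
It is a supersolution once $(3/2+d)/R\le\frac34\alpha q(1)^2$. So is $\int_R^\infty\Gamma_\tau\,\tau^{-3/2}\dd\tau$. This integral is at most $C\rho(1+t)^{-3/2}$. At $t=0$ it is at least $\rho^{-3}/C$, as one sees by keeping only $\tau\ge\psi^2$. The comparison principle concludes.
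\end{proof}

\subsection{Decomposition of the perturbation}
When \eqref{H1} fails, $\beta v$ is not an admissible source in Lemma \ref{l:KPP}. Following the idea of \cite{FHSS22}, we split off a part of $p$ that is less localized but decays exponentially in time. Here this part is obtained from a transport equation.

Write $D(\nu)=\nu^4+(2+d)\nu^2+1+\alpha+\gamma-\mu$. As a polynomial in $\nu^2$, its roots have negative real part. Hence every root $\nu$ has $|\im\nu|>|\re\nu|$. Choose a root $-\eta_0+ik_0$ with $k_0>\eta_0\ge0$, and factor
\[
D=D_1D_2,\qquad D_1(\nu)=(\nu+\eta_0)^2+k_0^2 .
\]
The roots of $D_2$ are $\eta_0\pm ik_0$ if $\eta_0>0$, and are purely imaginary otherwise. For $\re\nu\ge0$ the operator $f\mapsto-\int_x^\infty e^{\nu(x-y)}f(y)\dd y$ inverts $\partial_x-\nu$. We thus obtain an inverse $D_2^{-1}$ of $D_2(\partial_x)$ that commutes with $\partial_x$, and is bounded for $\|\cdot\|_*$ and for each $\|\cdot\|_\zeta$ with $\zeta>0$.

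\begin{lemma}\label{l:root}
If $\gamma-\mu\ge\gamma_\res$, then $k_0>\kappa/2$.
\end{lemma}
\begin{proof}
This is clear if $\eta_0\ge\kappa/2$. Otherwise $h(\eta_0)<\gamma-\mu$ by convexity. Taking real parts in $\lambda_u+c_*\nu=\lambda_v+c_*\nu$ at the root, we get from \eqref{e:symbol}
\[
d\big((\kappa-\eta_0)^2-k_0^2\big)\le\mu-\gamma+h(\eta_0)<0 .
\]
Hence $k_0>\kappa-\eta_0>\kappa/2$.
\end{proof}

In a frame of speed $s\ge c_*$, set $L_u=\lambda_u(\partial_x)+s\partial_x$. The polynomial $\Lambda(\nu)=\lambda_u(\nu)+s\nu-dD_1(\nu)$ is real and has degree at most one. So $e^{t\Lambda(\partial_x)}$ is a translation times a scalar. Its norm is $e^{t\Lambda(-\zeta)}$ for $\|\cdot\|_\zeta$, and at most $C(1+t)^3e^{t\Lambda(-\kappa)}$ for $\|\cdot\|_*$. Moreover,
\begin{equation}\label{e:Lambda}
\Lambda(-\zeta)\le d\big((\kappa-\zeta)^2-k_0^2\big)-(s-c_*)\zeta .
\end{equation}

\begin{lemma}\label{l:dec}
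Let $y=D_2^{-1}v$, and define $z$ and $r$ by
\begin{equation}\label{e:zr}
\begin{aligned}
\partial_tz&=\Lambda(\partial_x)z+\beta(v-dy),& z(0)&=0,\\
\partial_tr&=\Lambda(\partial_x)r+\beta D_2^{-1}F,& r(0)&=\beta D_2^{-1}v(0).
\end{aligned}
\end{equation}
Then $\partial_tz=L_uz+\beta v-dr$ in the sense of distributions.
\end{lemma}
\begin{proof}
We omit the argument $\partial_x$ of the polynomials. Since $\partial_ty=(L_u-D)y+D_2^{-1}F$, the distribution $\tilde r=D_1z+\beta y$ satisfies
\[
\partial_t\tilde r=\Lambda D_1z+\beta(D-dD_1)y+\beta(L_u-D)y+\beta D_2^{-1}F=\Lambda\tilde r+\beta D_2^{-1}F .
\]
Also $\tilde r(0)=r(0)$, so $\tilde r=r$. Finally $\partial_tz=L_uz+\beta v-d(D_1z+\beta y)$.
\end{proof}

\subsection{Nonlinear dynamic}

\begin{proof}[Proof of Proposition \ref{p:A}]
Choose $\delta_1>0$ with $\mu_1-\gamma+2\gamma\delta_1+h(\eta)<0$, and $L\ge0$ with $q(L)\le\delta_1$. Let $[0,T']\subset[0,T]$ be the maximal interval on which $|p|\le\delta_1$ for $x\ge0$. We work on this interval, and assume $\eps\le1$.

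Since $a\le\mu_1+\gamma M$, Lemma \ref{l:SH} gives $\|v(t)\|_\theta\le C\eps e^{-\omega t}$. Next put $\bar a=\mu_1-\gamma+2\gamma\delta_1$ and split $av=\min(a,\bar a)v+(a-\bar a)_+v$. The last term is supported in $x\le L$, so its $\|\cdot\|_\eta$ norm is at most $C\|v\|_\theta$. Lemma \ref{l:SH} then gives $\|v(t)\|_\eta\le C\eps e^{-\omega t}$.

Define $z$ and $r$ by \eqref{e:zr} with $s=c_*$. By convexity of $h$, we have $\gamma-\mu>\gamma_\res$. By Lemma \ref{l:root} and \eqref{e:Lambda}, $\Lambda(-\eta)$ and $\Lambda(-\kappa)$ are negative. This is uniform in $\mu\in[0,\mu_1]$, because the roots of $D$ range over a compact set. Hence
\begin{equation}\label{e:vz}
\|v(t)\|_\eta+\|z(t)\|_\eta\le C\eps e^{-\omega t}.
\end{equation}
By \eqref{e:P} and Lemma \ref{l:dec}, the function $w=p-z$ solves
\begin{equation}\label{e:w}
\partial_tw=L_uw-\V w-\V z+dr,\qquad w(0)=p(0).
\end{equation}
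The norms $\|p\|_\kappa$, $\|v\|_\kappa$ and $\|z\|_\kappa$ are locally bounded in time. So $N=\sup_{t\le T'}\|w(t)/\rho\|_\kappa$ is finite.

As $u$ and $v$ are bounded, we have
\[
|F|+|\V z|\le C(q+|u|+|v|)(|v|+|z|).
\]
For $x\le0$, the right side is at most $C\eps e^{-\omega t}e^{-\kappa x}$. For $x\ge0$, we insert $u=q+w+z$ and use \eqref{e:q} and \eqref{e:vz}. This bounds it by $C\eps(1+N)e^{-\omega t}\rho e^{-2\eta x}$. Since $2\eta>\kappa$, we obtain the following bound, first for $F$ and $\V z$, and then for $r$ by \eqref{e:zr}:
\[
\|F\|_*+\|\V z\|_*+\|r\|_*\le C\eps(1+N)e^{-\omega t}.
\]
Lemma \ref{l:KPP} yields $\|w(t)/\rho\|_\kappa\le C\eps(1+N)(1+t)^{-3/2}$. For small $\delta$ it follows that $N\le1$, and \eqref{e:decay} holds on $[0,T']$. In particular $|p|\le C\eps<\delta_1$ for $x\ge0$, so $T'=T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:speed}]
By Proposition \ref{p:global}, $|u|\le1+M_0$ and $v$ is bounded. Choose $\theta>0$ with $\mu+\gamma M_0+h(\theta)<0$. Since $h(\eta_*)=\gamma-\mu+(c_\res-c_*)\eta_*>0$, we have $\theta<\eta_*$. At the threshold $\eta_*=\kappa/2$, so Lemma \ref{l:root} and continuity give $k_0>\kappa-\eta_*$ near it.

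Fix $s>c_\res$ and use the coordinate $x-st-R$. Then $\eps=\|(u_0,v_0)\|_\theta+\|(u_0,v_0)\|_{\zeta_*}$ tends to $0$ as $R\to\infty$. We repeat the previous proof with $q$ replaced by $0$, $\eta$ by $\eta_*$, and $N$ by $\sup_t\|w\|_{\zeta_*}$. In this frame the four rates
\[
g(\eta_*)-s\eta_*,\qquad \lambda_u(-\zeta_*)-s\zeta_*,\qquad \Lambda(-\eta_*),\qquad \Lambda(-\zeta_*)
\]
are negative, the last two by \eqref{e:Lambda}. So \eqref{e:vz} holds as long as $|u|\le\delta_1$ on $x\ge0$, for a small $\delta_1$. Since $2\eta_*=\zeta_*$, the functions $F$, $\V z$ and $r$ are $O(\eps(1+N)e^{-\omega t})$ in $\|\cdot\|_{\zeta_*}$. As $\V=\alpha u^2\ge0$, the maximum principle in \eqref{e:w} gives the same bound for $w$. The argument closes for large $R$. Thus $(u,v)\to0$ uniformly on $x\ge st+R$ in the steady frame, and $s>c_\res$ is arbitrary.
\end{proof}

\section{Perturbations are bounded in time}\label{s:bounded}

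In this section we use the steady frame, and $\|\cdot\|$ is the $L^\infty$ norm. The perturbation solves
\begin{equation}\label{e:T}
\partial_tP=\T P+\Q_2(P)+\Q_3(P)+S,\qquad \T=\begin{pmatrix}d\partial_x^2-2\alpha&\beta\\0&-(1+\partial_x^2)^2\end{pmatrix},
\end{equation}
where $\Q_2(P)=(-3\alpha p^2,\gamma pv)$, $\Q_3(P)=(-\alpha p^3,-\sigma v^3)$ and
\begin{equation}\label{e:S}
S=\big(3\alpha(1-q^2)p+3\alpha(1-q)p^2,\ \mu v-\gamma(1-q)v\big).
\end{equation}
We follow Schneider's strategy \cite{Sch94}, also used in \cite{BGS09,Gar21}. We give a direct proof, in which $S$ only needs to be small in $L^1_tL^\infty_x$.

\subsection{Mode filters}
The symbol $\hat\T(k)$ has the eigenvalue $-(1-k^2)^2$, with eigenvector
\[
\varrho(k)=\Big(\frac{\beta}{dk^2+2\alpha-(1-k^2)^2},\,1\Big).
\]
Fix $k_1\in(0,1/10]$ such that $\varrho$ is smooth on $||k|-1|\le3k_1$. Let $\chi$ be an even smooth cut-off, equal to $1$ on $[-k_1,k_1]$ and supported in $[-2k_1,2k_1]$. Define
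\[
A=\chi(-i\partial_x)(e^{-ix}v),\qquad P_c=\varrho(-i\partial_x)(e^{ix}A)+c.c.,\qquad P_s=P-P_c=:\Pi_sP,
\]
where $c.c.$ denotes the complex conjugate. The multiplier $\Pi_s$ commutes with $\T$. Let $\ell$ be the operator with symbol $-k^2(2+k)^2$. For bounded $f$, and bounded $\phi$ with spectrum in $[-2k_1,2k_1]$, we have
\begin{equation}\label{e:filter}
\|e^{t\T}\Pi_sf\|\le Ce^{-\omega t}\|f\|,\qquad \|\partial_xe^{t\ell}\phi\|+\|(e^{t\ell}-e^{4t\partial_x^2})\phi\|\le\frac{C\|\phi\|}{\sqrt{1+t}} .
\end{equation}
For $t\le1$ these are the usual kernel bounds. For $t\ge1$, recall that a multiplier $m(k)$ has norm at most $C\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$ on $L^\infty$. In the first estimate both factors are exponentially small. In the second one, after a cut-off, $\|m\|_{L^2}=O(t^{-3/4})$ and $\|m'\|_{L^2}=O(t^{-1/4})$.

We also use the following fact. If $\phi$ has spectrum in a fixed compact interval $I\ni0$, and $m$ is smooth near $j+I$, then
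\begin{equation}\label{e:taylor}
m(-i\partial_x)(e^{ijx}\phi)=m(j)e^{ijx}\phi+O(\|\partial_x\phi\|).
\end{equation}
Indeed, $(m(j+k)-m(j))/k$ is smooth near $I$.

\subsection{Nonlinear dynamic near onset}

\begin{lemma}\label{l:step}
Assume \eqref{H2}. There exist $K,T_0\ge1$ and $\iota>0$ such that the following holds for $0<\delta\le\iota$ and $t_1\le T_0\delta^{-2}$. Let $P$ solve \eqref{e:T} on $[0,t_1]$, with an arbitrary source $S$, and assume
\[
\|P(0)\|\le\delta,\qquad \sup_{[0,t_1]}\|P\|\le2K\delta,\qquad \int_0^{t_1}\|S\|\dd t\le\iota\delta .
\]
Then $\|P\|\le K\delta$ on $[0,t_1]$. If $t_1=T_0\delta^{-2}$, then also $\|P(t_1)\|\le\delta/2$.
\end{lemma}
\begin{proof}
Constants $C_0\ge1$ depend only on the parameters. The symbols $O(\cdot)$ may also depend on $K$ and $T_0$, but not on $\delta$ or $\iota\le1$. Set
\[
\vartheta(t)=\iota+(1+t)^{-1/2},\qquad \mathcal E(t)=\delta e^{-\omega t}+\int_0^te^{-\omega(t-\tau)}\|S(\tau)\|\dd\tau .
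\]
Then $\delta\le\vartheta$, $\mathcal E=O(\delta\vartheta)$ and $\int_0^{t_1}\mathcal E=O(\delta)$.

\emph{Step 1: first order.} By \eqref{e:filter}, $\|P_s\|\le C_0\mathcal E+O(\delta^2)$. The amplitude solves
\[
\partial_tA=\ell A+G,\qquad G=\chi(-i\partial_x)\big[e^{-ix}(\gamma pv-\sigma v^3+S_2)\big].
\]
The spectrum of $p_cv_c$ lies within $4k_1$ of $\{0,\pm2\}$, so this product does not contribute to $G$. Hence $G=O(\delta^3+\delta\mathcal E+\|S\|)$, and
\begin{equation}\label{e:G}
\int_0^t(1+t-\tau)^{-1/2}\|G(\tau)\|\dd\tau=O(\delta^2+\iota\delta)=O(\iota\delta).
\end{equation}
By \eqref{e:filter}, $\partial_xA=O(\delta\vartheta)$. With $\varrho_c=\varrho(1)$, we deduce from \eqref{e:taylor} that
\[
\partial_tA=O(\delta\vartheta+\|S\|),\qquad P_c=(Ae^{ix}+c.c.)\varrho_c+O(\delta\vartheta),\qquad P_s=O(\delta\vartheta).
\]

\emph{Step 2: second order.} Set
\[
\varrho_0=-2\hat\T(0)^{-1}\Q_2(\varrho_c),\qquad \varrho_2=-\hat\T(2)^{-1}\Q_2(\varrho_c),\qquad \Psi=|A|^2\varrho_0+(A^2e^{2ix}+c.c.)\varrho_2 .
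\]
Then $\Pi_s\Psi=\Psi$. By Step 1 and \eqref{e:taylor},
\[
\T\Psi+\Q_2(P)+\Q_3(P)-\partial_t\Psi+S=O(\delta^2\vartheta+\|S\|).
\]
The image of the left side under $\Pi_s$ equals $(\partial_t-\T)(P_s-\Psi)$. So \eqref{e:filter} gives $P_s=\Psi+O(\delta^2\vartheta+\mathcal E)$. We insert this in $G$. The cut-off removes the nonzero harmonics, and we get
\[
G=b|A|^2A+O(\delta^3\vartheta+\delta\mathcal E+\|S\|).
\]
The coefficient is computed in Appendix \ref{a:GL}. The integral of the error over $[0,t_1]$ is $O(\iota\delta)$.

\emph{Step 3: comparison.} Let $B$ solve $\partial_tB=4\partial_x^2B+b|B|^2B$ with $B(0)=A(0)$. Then $(\partial_t-4\partial_x^2)|B|^2\le2b|B|^4$. Since $b<0$, we get $\|B(t)\|\le C_0\min(\delta,t^{-1/2})$. In Duhamel's formula for $A$, replace $e^{t\ell}$ by $e^{4t\partial_x^2}$ using \eqref{e:filter} and \eqref{e:G}. With Step 2, this gives
\[
\|(A-B)(t)\|\le C_0\delta(1+t)^{-1/2}+O(\iota\delta)+O(\delta^2)\int_0^t\|A-B\|\dd\tau .
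\]
By Gronwall's lemma, the last term is $O(\iota\delta)$ for $t\le T_0\delta^{-2}$. Therefore
\[
\|P(t)\|\le C_0\min(\delta,t^{-1/2})+O(\iota\delta).
\]
Take $K=2C_0$ and $T_0=16C_0^2$. Then choose $\iota$ so that the error is at most $\delta/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:B}]
We may assume $K_0>0$. By \eqref{e:q}, \eqref{e:S} and the hypothesis, as long as $\|P\|\le1$ we have
\[
\|S(t)\|\le\mu\|P(t)\|+CK_0(1+t)^{-3/2}.
\]
For $R\ge1$ set $\delta_n=R\max(\sqrt\mu,2^{-n}K_0)$, $t_0=0$ and $t_{n+1}=t_n+T_0\delta_n^{-2}$. Suppose that $\|P(t_n)\|\le\delta_n$, which holds for $n=0$. As long as $\|P\|\le2K\delta_n\le1$ and $t\le\min(t_{n+1},T)$,
\[
\int_{t_n}^t\|S\|\dd\tau\le\frac{2KT_0}{R^2}\delta_n+CK_0(1+t_n)^{-1/2}.
\]
The last term is at most $C\delta_0/R$ if $n=0$. It is at most $CK_0\delta_n$ if $n\ge1$, since $t_n\ge T_0/(2\delta_n)^2$. Choose $R$ large, and then $\mu_0$ and $\delta$ small. Lemma \ref{l:step} and continuity give $\|P\|\le K\delta_n$ on $[t_n,t_{n+1}]\cap[0,T]$. If $t_{n+1}\le T$, they also give $\|P(t_{n+1})\|\le\delta_n/2\le\delta_{n+1}$, and the induction continues.

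Finally, if $\delta_n>R\sqrt\mu$, then $\delta_n\le RK_0$ and $t_{n+1}\le2T_0\delta_n^{-2}$. This proves \eqref{e:wake}.
\end{proof}

\subsection{Nonlinear dynamic far from onset}

\begin{proof}[Proof of Proposition \ref{p:global}]
Consider first
\[
\partial_tV=-\partial_x^4V-a_0\partial_x^2V+a_1V-V^3,
\]
with a constant $a_0\in[0,2]$, with $|a_1(t,x)|\le1$, and with $|V(0)|\le1$. We claim that $|V|\le C_{\mathrm a}$, an absolute constant.

The weight $\varphi=1/\cosh(x-x_0)$ satisfies $|\varphi'|,|\varphi''|\le\varphi$, so that $\int\varphi V_x^2\le\int\varphi(|VV_{xx}|+V^2)$. Integration by parts and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi V^2\le\int\varphi\,(CV^2-2V^4)\le C-\int\varphi V^2 .
\]
Hence $\int\varphi V^2\le C$ for all $t$ and $x_0$. For $t\le1$, the kernel of $-\partial_x^4-a_0\partial_x^2$ is bounded by $Ct^{-1/4}e^{-|x|}$. So for $t_0<t\le t_0+1$,
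\[
\|V(t)\|\le C(t-t_0)^{-1/4}+C\int_{t_0}^t(t-\tau)^{-1/4}(1+\|V(\tau)\|)\dd\tau .
\]
If $t_0=0$, the first term may be replaced by $C$. The singular Gronwall lemma \cite{Hen81} proves the claim.

Now let $R=(1+\gamma)(3+M)$. As long as $|u|\le2+M$, we have $|\mu-\gamma-1+\gamma u|\le R$. The claim then applies to $V$ defined by $v=\sqrt{R/\sigma}\,V(Rt,R^{1/4}x)$, and gives the bound on $v$. Consequently
\[
|\beta v|\le\alpha M_0\sqrt{3+M}\le\alpha M(1+M)(2+M).
\]
So $1+M$ is a supersolution, and $-1-M$ a subsolution, of the first equation of \eqref{e:sys}. Thus $|u|\le1+M$, and both bounds persist for all times.
\end{proof}

\section{Resonant instability}\label{s:inst}

In this section we use the steady frame, and $\|\cdot\|$ is the $L^2$ norm. Note that $g(\eta)/\eta$ is strictly increasing on $(0,\infty)$, and $\lambda_u(-\eta)/\eta$ is strictly decreasing on $(0,\kappa)$.

\subsection{Small solutions do not outrun their forcing}
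The next proof uses the Dirichlet quotient, as in the logarithmic convexity method of Agmon and Nirenberg \cite{AN67}.

\begin{lemma}\label{l:slow}
Let $0<\eta_1<\eta_2<\eta_3<\kappa$. There exists $\delta_*>0$ with the following property. Let $s>0$, and let $U$ be a smooth solution of
\[
\partial_tU=d\partial_x^2U+\alpha U-\alpha U^3+f,\qquad t\ge t_0,
\]
with $|U|\le\delta_*$. Assume that for some $C$ and all $j\le4$,
\[
|f|\le C\min(1,e^{-\eta_3(x-st)}),\qquad |\partial_x^jU|\le C\min(1,e^{-\eta_3(x-Ct)}).
\]
Then $\|e^{\eta_1x}U(t)\|=O(e^{s'\eta_1t})$ for every $s'>s$.
\end{lemma}
\begin{proof}
Let $\eta\in[\eta_1,\eta_2]$ and $\tilde U=e^{\eta x}U$.

\emph{Step 1: a nonlinear Hardy inequality.} For every $N\ge0$, and with $C$ depending only on $\eta_1$ and $\eta_2$,
\begin{equation}\label{e:hardy}
\|e^{\eta x}U^3\|\le C\delta_*^2\|\psi\|,\qquad \psi:=(\partial_x^2+N)\tilde U .
\end{equation}
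Indeed, we may assume $\psi\ne0$ and define $x_0$ by $\delta_*e^{\eta x_0}=\|\psi\|$. On $x\le x_0$ it suffices to use $|U|\le\delta_*$. By the mean value theorem there is $x_1\in[x_0-1,x_0]$ with $|\tilde U(x_1)|\le\|\psi\|$ and $|\partial_x\tilde U(x_1)|\le2\|\psi\|$. Variation of constants from $x_1$ gives $|\tilde U(x)|\le C(2+x-x_0)^{3/2}\|\psi\|$ for $x\ge x_0$, uniformly in $N$. There we obtain
\[
e^{\eta x}|U|^3=e^{-2\eta x}|\tilde U|^3\le C\delta_*^2\|\psi\|\,e^{-2\eta(x-x_0)}(2+x-x_0)^{9/2},
\]
and \eqref{e:hardy} follows.

\emph{Step 2: convergence of the Dirichlet quotient.} When $\tilde U\ne0$, set
\[
Y=\|\tilde U\|,\quad \phi=\tilde U/Y,\quad N=\|\partial_x\phi\|^2,\quad \Theta=\|\partial_x^2\phi+N\phi\|,\quad G=\|e^{\eta x}f\|/Y .
\]
The function $\tilde U$ solves
\[
\partial_t\tilde U=d\partial_x^2\tilde U-2d\eta\partial_x\tilde U+\lambda_u(-\eta)\tilde U+e^{\eta x}(f-\alpha U^3).
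\]
Both $\phi$ and $\partial_x\phi$ are orthogonal to $\partial_x^2\phi+N\phi$. By \eqref{e:hardy}, we can fix $\delta_*$ so that $\alpha\|e^{\eta x}U^3\|\le\frac d4\Theta Y$. Then
\begin{gather}
N'\le-2d\Theta^2+2\Theta\big(\tfrac d4\Theta+G\big)\le-d\Theta^2+CG^2,\label{e:N}\\
-\tfrac d4\Theta-G\le(\log Y)'-\lambda_u(-\eta)+dN\le G .\label{e:Y}
\end{gather}
Since $U$ is bounded, for $\eta<\eta'$ and any $c$ we have
\begin{equation}\label{e:mono}
\|e^{\eta(x-ct)}U\|^2\le C+\|e^{\eta'(x-ct)}U\|^2 .
\end{equation}

Suppose the conclusion fails for some $s'>s$, and fix $s''\in(s,s')$. By \eqref{e:mono}, $e^{-s'\eta t}Y$ is unbounded for every $\eta\in[\eta_1,\eta_2]$. So there are arbitrarily large times $t_1$ at which $Y\ge e^{s'\eta t_1}$ and $(\log Y)'\ge s'\eta$. Below, $o(1)$ refers to $t_1\to\infty$.

As long as $t\ge t_1$ and $Y\ge e^{s''\eta t}$, we have $G\le Ce^{-(s''-s)\eta t}$. Hence \eqref{e:Y} at time $t_1$, and then \eqref{e:N}, give
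\[
\lambda_u(-\eta)-dN(t_1)\ge s'\eta-o(1),\qquad N(t)+d\int_{t_1}^t\Theta^2\le N(t_1)+o(1)\le C .
\]
Integrating \eqref{e:Y}, we find
\[
\log Y(t)\ge s'\eta t-o(1)(1+t-t_1)-C\sqrt{t-t_1}.
\]
For large $t_1$, the right side exceeds $s''\eta t$ for all $t\ge t_1$. So these bounds hold for all $t\ge t_1$. We conclude that $\int^\infty\Theta^2<\infty$, that $N$ has a limit $N_\infty(\eta)$, and that
\[
\frac{\log Y(t)}{\eta t}\longrightarrow\frac{\lambda_u(-\eta)-dN_\infty(\eta)}{\eta}.
\]
By \eqref{e:mono} this limit is nondecreasing in $\eta$. As $\lambda_u(-\eta)/\eta$ is strictly decreasing, $N_\infty$ vanishes for at most one value of $\eta$.

\emph{Step 3: $N_\infty$ vanishes almost everywhere.} Let $H(t,\eta)=\int e^{2\eta x}(U^2+U_x^2)\dd x$. The probability density $e^{2\eta x}(U^2+U_x^2)/H$ has variance $\Sigma=\frac14\partial_\eta^2\log H$. Call its mean $\bar x$. Integration by parts gives
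\[
N=-\langle\partial_x^2\phi+N\phi,(x-\bar x)\partial_x\phi\rangle\le C\Theta\sqrt{\Sigma H/Y^2}\le C\Theta\sqrt{(1+N)\Sigma}.
\]
The convex function $\eta\mapsto\log H$ is at most $Ct$ on a neighbourhood of $[\eta_1,\eta_2]$, and is nonnegative at $\eta_1$ for large $t$. Its derivative is therefore $O(t)$ on $[\eta_1,\eta_2]$, so that $\int_{\eta_1}^{\eta_2}\Sigma\dd\eta\le Ct$. By Fatou's lemma, for almost every $\eta$ we have $\int_T^{2T}\Sigma\dd t=O(T^2)$ along a sequence $T\to\infty$. Along this sequence,
\[
\int_T^{2T}N\dd t\le C\Big(\int_T^{2T}\Theta^2\dd t\Big)^{1/2}\Big(\int_T^{2T}\Sigma\dd t\Big)^{1/2}=o(T).
\]
Thus $N_\infty=0$ almost everywhere, which contradicts Step 2.
\end{proof}

\subsection{Asymptotics ahead of the front}
We write $\hat\phi(\nu)=\int e^{-\nu x}\phi\dd x$ and $\nu=-\eta+ik$.

\begin{lemma}\label{l:scat}
Let $\lambda\in\{\lambda_u,\lambda_v\}$ and $\partial_t\phi=\lambda(\partial_x)\phi+f$ for $t\ge t_0$. Assume that for each $\eta\in(0,\eta_{\max})$ we have $e^{\eta x}\phi\in C([t_0,\infty);L^2)$ and
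\[
B(\eta):=\|e^{\eta(x-st_0)}\phi(t_0)\|+\int_{t_0}^\infty\|e^{\eta(x-st)}f(t)\|\dd t<\infty .
\]
Then $\phi_\infty(\nu)=\lim_{t\to\infty}e^{-\lambda(\nu)t}\hat\phi(t,\nu)$ exists and is holomorphic on
\[
\Omega=\{\nu:\ 0<\eta<\eta_{\max},\ \re\lambda(\nu)>s\eta\}.
\]
It is bounded when $\eta$ stays in a compact subset of $(0,\eta_{\max})$, and
\[
\big\|\hat\phi(t,\nu)-\mathbf 1_\Omega(\nu)e^{\lambda(\nu)t}\phi_\infty(\nu)\big\|_{L^2(\mathrm dk)}\le\sqrt{2\pi}\,B(\eta)e^{s\eta t}.
\]
\end{lemma}
\begin{proof}
The $L^1$ norm with weight $e^{\eta(x-st)}$ is controlled by the $L^2$ norms with exponents $\eta\pm\iota$. Hence
\[
\phi_\infty=e^{-\lambda t_0}\hat\phi(t_0)+\int_{t_0}^\infty e^{-\lambda\tau}\hat f(\tau)\dd\tau
\]
converges locally uniformly on $\Omega$, with the stated bound. On $\Omega$ we have $\hat\phi-e^{\lambda t}\phi_\infty=-\int_t^\infty e^{\lambda(t-\tau)}\hat f\dd\tau$. Outside $\Omega$ we use Duhamel's formula from $t_0$. In both cases $|e^{\lambda(t-\tau)}|\le e^{s\eta(t-\tau)}$ on the range of integration. The inequality of Minkowski and the identity of Plancherel conclude.
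\end{proof}

\subsection{Proof of Theorem \ref{t:inst}}
Let $\bar\eta,\eta_1,\eta_2,\eta_3$ equal $0.75$, $0.8$, $0.85$ and $0.9$ times $\eta_*$. Take $\delta_*$ from Lemma \ref{l:slow}, and decrease it so that $g(\eta_3)+\gamma\delta_*<c_\res\eta_3$.

Suppose that for some $s<c_\res$ and $t_0\ge1$, we have $|u|\le\delta_*$ whenever $t\ge t_0$ and $x\ge st$. Increasing $s$, we may assume $s>0$ and $g(\eta_3)+\gamma\delta_*<s\eta_3$. Fix $s<s_1<s_2<s_3<c_\res$.

All derivatives of $(u,v)$ are bounded on $t\ge1$. By interpolation on unit intervals, an exponentially weighted $L^2$ or $L^\infty$ bound on $(u,v)$ therefore extends pointwise to every derivative, with an arbitrarily small loss in the exponent. We use this without further comment.

\emph{Step 1: localization.} Let $\bar a=\mu-\gamma+\gamma\delta_*$. For $t\ge t_0$, the function $(a-\bar a)_+v$ is bounded and supported in $x\le st$. Lemma \ref{l:SH} gives $\|v(t)\|_{\eta_3}\le Ce^{s\eta_3t}$.

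Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Lemma \ref{l:slow} applies to $U=\chi(x-st)u$. Indeed, its source is $\beta\chi v$ plus bounded terms supported in $[st,st+1]$. We obtain
\begin{equation}\label{e:loc}
|\partial_x^ju|+|\partial_x^jv|\le C_j\min(1,e^{-\bar\eta(x-s_1t)}),\qquad t\ge1 .
\end{equation}
For $j=0$ this holds for all $t\ge0$.

\emph{Step 2: asymptotics.} The function $W=D(\partial_x)u+\beta v$ satisfies
\begin{gather}
\partial_tW=\lambda_u(\partial_x)W+f,\qquad f=\beta\gamma uv-\beta\sigma v^3-\alpha D(\partial_x)(u^3),\label{e:W}\\
\partial_tu=\lambda_v(\partial_x)u+W-\alpha u^3 .\label{e:swap}
\end{gather}
By \eqref{e:loc}, $f$ and $F$ are bounded by $C\min(1,e^{-2\bar\eta(x-s_1t)})$. Apply Lemma \ref{l:scat} to \eqref{e:W} from time $1$, with speed $s_2$ and $\eta_{\max}=2\bar\eta<\zeta_*$. The set $\Omega$ is connected and contains the segment $(-2\bar\eta,0)$, because
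\begin{equation}\label{e:gap}
\lambda_u(-\zeta)>c_\res\zeta\qquad\text{for }0<\zeta<\zeta_* .
\end{equation}
By \eqref{e:loc}, $W_\infty(-\zeta)=0$ for $0<\zeta<\bar\eta$. Hence $W_\infty\equiv0$, and $\|e^{\eta x}W\|=O(e^{s_2\eta t})$ for $0<\eta<2\bar\eta$.

We can now apply Lemma \ref{l:scat} to \eqref{e:swap} and to $v$, with $\lambda=\lambda_v$, speed $s_3$ and $\eta_{\max}=2\bar\eta>\eta_*$. From now on $\Omega$ denotes the corresponding set. By \eqref{e:symbol}, it contains
\[
\nu_*=-\eta_*+ik_*,\qquad k_*=\sqrt{1+3\eta_*^2}.
\]
The bound on $W$ shows that
\begin{equation}\label{e:slave}
Du_\infty+\beta v_\infty=0\quad\text{on }\Omega .
\end{equation}
Since $g(\eta)\le c_\res\eta$ for $\eta\le\eta_*$, the lemma also gives, locally uniformly in $\eta$,
\begin{equation}\label{e:cres}
\|e^{\eta x}u\|+\|e^{\eta x}v\|=O(e^{c_\res\eta t}),\qquad 0<\eta\le\eta_* .
\end{equation}

\emph{Step 3: $u_\infty$ does not vanish identically near $\nu_*$.} Otherwise $v_\infty$ does, by \eqref{e:slave}. Let $Z(\eta)=\sup_{t\ge0}\|e^{\eta(x-s_3t)}v(t)\|$, which is finite on $(0,\bar\eta)$. By \eqref{e:loc}, for $0<\iota\le\bar\eta$,
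\[
\|e^{(\eta+\iota)(x-s_3t)}F(t)\|\le Ce^{-\iota(s_3-s_1)t}Z(\eta),
\]
with $C$ independent of $\eta$.

Suppose that $Z$ is finite on $(0,n\bar\eta)$. Then Lemma \ref{l:scat} applies to $v$ from time $0$, with $\eta_{\max}=(n+1)\bar\eta$. By \eqref{e:symbol} and the monotonicity of $g(\eta)/\eta$, the corresponding set $\Omega$ is the union of a connected set containing $\nu_*$ and of its conjugate. As $v$ is real, $v_\infty$ vanishes on all of it. So $Z$ is finite on $(0,(n+1)\bar\eta)$. By induction, for all $\eta>0$,
\[
Z(\eta+\bar\eta)\le\|e^{(\eta+\bar\eta)x}v_0\|+CZ(\eta).
\]
Since $v_0$ vanishes for large $x$, we get $Z(n\bar\eta)\le C^n$ for $n\ge1$. Letting $n\to\infty$ shows that $v=0$ on $x\ge s_3t+R$, for some $R$. Lemma \ref{l:UC} then gives $v_0\equiv0$, which is excluded.

\emph{Step 4: an analytic continuation.} Consider
\[
\Phi(\zeta)=e^{-\lambda_u(-\zeta)}\hat W(1,-\zeta)+\int_1^\infty e^{-\lambda_u(-\zeta)t}\hat f(t,-\zeta)\dd t .
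\]
By \eqref{e:loc}, \eqref{e:gap} and \eqref{e:cres}, $\Phi$ is holomorphic near the segment $(0,\zeta_*)$. For small $\zeta$ it equals $W_\infty(-\zeta)=0$, so it vanishes on the whole segment. The first term is holomorphic near $\zeta_*$, by the decay of the initial data. So is the contribution of the cubic terms of $f$, by \eqref{e:loc} and $3\bar\eta>\zeta_*$. Since $\beta\gamma\ne0$, the function
\[
\int_1^\infty e^{-\lambda_u(-\zeta)t}I(t,\zeta)\dd t,\qquad I(t,\zeta):=\int_\R e^{\zeta x}uv\dd x,
\]
defined for $\zeta<\zeta_*$, extends holomorphically to a neighbourhood of $\zeta_*$.

With $\nu_\pm=-\zeta/2\pm ik$, Plancherel's identity reads $2\pi I=\int_\R\hat u(t,\nu_+)\hat v(t,\nu_-)\dd k$. For a small $\iota>0$, define
\[
2\pi I_0(t,\zeta)=\int_{||k|-k_*|\le\iota}e^{(\lambda_v(\nu_+)+\lambda_v(\nu_-))t}\,u_\infty(\nu_+)v_\infty(\nu_-)\dd k .
\]
Let $\zeta$ lie in a small enough complex disc around $\zeta_*$. For $||k|-k_*|\le\iota$, both $\nu_\pm$ belong to $\Omega$. For the other $k$, $\re\lambda_v(\nu_\pm)$ stays a fixed amount below $c_\res\eta_*$, by \eqref{e:symbol}. Lemma \ref{l:scat} and the Cauchy--Schwarz inequality therefore give
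\[
|I-I_0|\le Ce^{(c_\res\zeta_*-\omega)t}.
\]
As $\lambda_u(-\zeta_*)=c_\res\zeta_*$, the contribution of $I-I_0$ is holomorphic near $\zeta_*$. Hence $\int_0^\infty e^{-\lambda_u(-\zeta)t}I_0\dd t$ also extends holomorphically. We compute this integral using \eqref{e:symbol} and \eqref{e:slave}. Up to the factor $-1/(2\pi\beta)$, it equals
\[
J(\zeta)=\int_{k_*-\iota}^{k_*+\iota}\frac{\big(D(\nu_+)+D(\nu_-)\big)\,u_\infty(\nu_+)u_\infty(\nu_-)}{E(\zeta)+\xi^2}\dd k,\qquad \xi:=\sqrt2\,\big(k^2-1-\tfrac34\zeta^2\big).
\]

\emph{Step 5: the singularity.} Near $(\zeta_*,k_*)$, the pair $(E,\xi)$ is a holomorphic coordinate system, and $E>0$ for $\zeta<\zeta_*$. Modulo functions holomorphic at $E=0$, and for a small $\xi_0>0$,
\[
J=\int_{-\xi_0}^{\xi_0}\frac{H(E,\xi)}{E+\xi^2}\dd\xi=\int_{-\xi_0}^{\xi_0}\frac{H(-\xi^2,\xi)}{E+\xi^2}\dd\xi .
\]
Here $H$ is the numerator of $J$ multiplied by $\partial k/\partial\xi$. The second equality holds because $H(E,\xi)-H(-\xi^2,\xi)$ is divisible by $E+\xi^2$.

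On the curve $E=-\xi^2$ we have $\zeta-\zeta_*=O(\xi^2)$ and $k-k_*=\xi/(2\sqrt2k_*)+O(\xi^2)$. By Step 3, $u_\infty$ vanishes at $\nu_*$ to some finite order $n\ge0$, and it vanishes to the same order at $\bar\nu_*$. Moreover, by assumption,
\[
D(\nu_*)+D(\bar\nu_*)=2\re\lambda_u(\nu_*)-\lambda_u(-\zeta_*)=2d\big(\kappa^2/2-1-\zeta_*^2\big)\ne0 .
\]
Thus $H(-\xi^2,\xi)=h_0\xi^{2n}+O(|\xi|^{2n+1})$ with $h_0\ne0$. As $E\downarrow0$, we obtain
\[
\partial_E^nJ=(-1)^nn!\,h_0\,E^{-1/2}\int_\R\frac{y^{2n}\dd y}{(1+y^2)^{n+1}}+O(|\log E|).
\]
This is unbounded, which contradicts Step 4. The theorem is proved.\qed

\appendix

\section{Ginzburg--Landau coefficient}\label{a:GL}
With $\beta_0=\beta/(d+2\alpha)$ we have $\varrho_c=(\beta_0,1)$ and $\Q_2(\varrho_c)=(-3\alpha\beta_0^2,\gamma\beta_0)$. Hence
\[
\varrho_0=\Big(\frac{\beta\gamma\beta_0}{\alpha}-3\beta_0^2,\ 2\gamma\beta_0\Big),\qquad
\varrho_2=\Big(\frac{\beta\gamma\beta_0/9-3\alpha\beta_0^2}{4d+2\alpha},\ \frac{\gamma\beta_0}{9}\Big).
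\]
Insert $P_c=(Ae^{ix}+c.c.)\varrho_c$ and $P_s=\Psi$ in $\gamma(p_cv_s+p_sv_c)-\sigma v_c^3$. The coefficient of $|A|^2Ae^{ix}$ is
\[
\gamma\,(1,\beta_0)\cdot(\varrho_0+\varrho_2)-3\sigma=b .
\]
This is the coefficient of \cite[Appendix A]{Gar21} divided by $(d+2\alpha)^2$, the factor coming from the normalization of $\varrho_c$.

\section{Unique continuation}
The following argument is the classical one of Nirenberg \cite{Nir57} for operators with constant leading coefficients.

\begin{lemma}\label{l:UC}
Let $v$ be smooth for $t>0$ and solve $\partial_tv=-(1+\partial_x^2)^2v+av$, with $a$ bounded. If $v=0$ for $x\ge R(1+t)$, then $v\equiv0$.
\end{lemma}
\begin{proof}
Suppose $v(t_0,x_0)\ne0$, and set $y=x-R_1(t-t_0)^2$. For large $R_1$, the part of the support of $v$ where $y\ge x_0-1$ is a compact subset of $\{t>0\}$. Let $y_*$ be the maximum of $y$ on it. On this set, in the variables $(t,y)$,
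\[
|(\partial_t+\partial_y^4)v|\le C\big(|v|+|\partial_yv|+|\partial_y^2v|\big).
\]

If $\phi(y)$ is supported in an interval of length $l\le1$, then
\[
\|e^{\tau y}\phi\|_{L^2}\le l\,\|e^{\tau y}(\partial_y-\nu)\phi\|_{L^2}\qquad\text{for all }\tau\in\R,\ \nu\in\C,
\]
as one sees by integrating from the appropriate endpoint. Factor $i\xi+\partial_y^4=\prod_j(\partial_y-\nu_j)$, and note that $4\partial_y^3=\sum_j\prod_{i\ne j}(\partial_y-\nu_i)$. A Fourier transform in $t$ then gives, for smooth compactly supported $\phi(t,y)$ in a strip of width $l$,
\[
\|e^{\tau y}\partial_y^j\phi\|_{L^2}\le l\,\|e^{\tau y}(\partial_t+\partial_y^4)\phi\|_{L^2},\qquad 0\le j\le3 .
\]
Take $\phi=\chi(y)v$, where $\chi=0$ for $y\le y_*-l$ and $\chi=1$ for $y\ge y_*-l/2$. For small $l$ the lower order terms are absorbed, and $\|e^{\tau y}\chi v\|_{L^2}\le Ce^{\tau(y_*-l/2)}$ for all $\tau>0$. Letting $\tau\to\infty$ gives $v=0$ for $y>y_*-l/2$. This contradicts the definition of $y_*$.
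\end{proof}

\end{document}
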